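# The optimal angle of the $H^\infty$ calculus for submarkovian semigroups on weighted $L^p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $e^{-tA}$ be a symmetric submarkovian semigroup, let $1<p<\infty$, and let $w$ be a weight with finite semigroup $A_p$ characteristic. We prove that $A$ has a bounded $H^\infty$ calculus on $L^p(w)$ for every angle larger than $\arccos\big(\sqrt{3(p-1)}/p\big)$. This threshold is optimal, even for markovian semigroups on probability spaces. For $p=2$ it equals $\pi/6$. This improves the angle $\pi/2$ of Domelevo, Kriegler and Petermichl, removes their additional hypotheses, and disproves their conjecture that $\pi/2$ is optimal.

## 1. Introduction

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space and $A\ge0$ a self-adjoint operator on $L^2(\mu)$. The semigroup $T_t=e^{-tA}$ is *submarkovian* if it preserves positivity and is contractive on $L^1$ and $L^\infty$. It is *markovian* if also $T_t1=1$. We extend $T_t$ to nonnegative measurable functions by monotone convergence. For $1<p<\infty$ and a weight $w:\Omega\to(0,\infty)$, put
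$$[w]_p=\sup_{t\ge0}\Big\|T_tw\,\big(T_t(w^{-1/(p-1)})\big)^{p-1}\Big\|_\infty .$$

Let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$, and let $\|m\|_\theta$ be the supremum norm of $m\in H^\infty(\Sigma_\theta)$. We define $m(A)$ by the spectral theorem, with an arbitrarily prescribed value $m(0)$. Its norm on $L^p(w)=L^p(w\,d\mu)$ is the norm of its extension from $L^2(\mu)\cap L^p(w)$.

### Previous results

Without weights, the optimal universal angle on $L^p$ is $\arcsin|1-2/p|$. This is due to Liskevich and Perelmuter [LP] for sectoriality and to Carbonaro and Dragičević [CD] for the $H^\infty$ calculus. He [He] recently found the optimal angle on $L^p(\ell^q)$. Under doubling and Gaussian kernel bounds, weighted multiplier theorems were proved in [DSY, GY].

For general semigroups with weights, the best results I know are those of Domelevo, Kriegler and Petermichl [DKP]. They concern $p=2$. They assume either $\mu(\Omega)<\infty$ or certain regularity properties of $T_t$ on $L^\infty$.

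* For markovian semigroups and $\theta>\pi/2$, one has $\|m(A)\|_{L^2(w)}\le C_\theta[w]_2(\|m\|_\theta+|m(0)|)$ [DKP, Theorem 1.1].
* For submarkovian semigroups, the same holds with a larger characteristic $\widetilde Q_2(w)$, defined by adding a cemetery point of weight $1$ [DKP, Theorem 1.2].
* Some angle below $\pi/2$, depending on the weight, is admissible if $w^\delta$ has finite characteristic for some $\delta>1$ [DKP, Proposition 1.3].

In the final remark of [DKP, Section 6], they conjecture that no angle $\theta<\pi/2$ works for all such markovian semigroups and all weights with $[w]_2<\infty$.

### New results

Define
$$\theta_p=\arccos\frac{\sqrt{3(p-1)}}{p}\in\Big[\frac\pi6,\frac\pi2\Big),\qquad\text{so that}\quad\theta_2=\frac\pi6 .$$

**Theorem 1.** *Let $(T_t)$ be any submarkovian semigroup, let $1<p<\infty$, and let $[w]_p<\infty$.*

*(a) For every $\theta\in(\theta_p,\pi)$ there are $C$ and $\kappa$, depending only on $p$ and $\theta$, such that*
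$$\|m(A)\|_{L^p(w)\to L^p(w)}\le C\,[w]_p^{\kappa}\,\big(\|m\|_\theta+|m(0)|\big)\qquad(m\in H^\infty(\Sigma_\theta)).$$

*(b) If $\theta>\pi/2$, one can take $\kappa=\max\{1,1/(p-1)\}$.*

*(c) For each such semigroup and weight, the $H^\infty$ angle of $A$ on $L^p(w)$ equals its angle of sectoriality on $L^p(w)$.*

**Theorem 2.** *Let $1<p<\infty$ and $0<\theta<\theta_p$. There are a markovian semigroup on a countable probability space and a weight with $[w]_p<\infty$ such that*
$$\sup_{z\in\Sigma_{\pi/2-\theta}}\|T_z\|_{L^p(w)\to L^p(w)}=\infty .$$
*In particular, $A$ has no bounded $H^\infty(\Sigma_\theta)$ calculus on $L^p(w)$.*

Thus on weighted $L^2$ every angle above $\pi/6$ is universal and no angle below $\pi/6$ is. The conjecture of [DKP] is therefore false. Part (b) contains their Theorems 1.1 and 1.2, with no additional hypotheses and with $[w]_2$ in place of $\widetilde Q_2(w)$. We do not decide the endpoint $\theta=\theta_p$, and we do not optimize $\kappa$ for $\theta\le\pi/2$.

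A simple example shows where $\pi/6$ comes from. Take $A=1-d^2/dx^2$ on $\mathbb R$ and $w=e^x$. Then $[w]_2=1$, whereas $\widetilde Q_2(w)=\infty$. The spectrum of $A$ on $L^2(w)$ is the parabola $\{1+(\xi+i/2)^2:\xi\in\mathbb R\}$, which is tangent to $\partial\Sigma_{\pi/6}$.

### Method

In Section 3 we replace $w$, at each time scale, by a geometric time average built from the evolutions of $w$ and its dual weight. For this new weight the numerical range can be estimated sharply, which gives sectoriality of angle $\theta_p$. The reduction of numerical range estimates to two points goes back to [LP]; see also [CD, Ha]. Section 4 proves Theorem 2.

Sections 5 and 6 prove Theorem 1(b). They use the martingale method of Rota and Stein [St] and sparse stopping times as in Lacey [La] and Domelevo, Petermichl and Škreb [DPS]. The weighted sparse estimate follows an argument of Moen [Mo], adapted to allow killing.

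Section 7 passes from sectoriality to the $H^\infty$ calculus without loss of angle. It does so by approximately intertwining $A$ on $L^p(w)$ with $A$ on $L^2(\mu)$.

## 2. Preliminaries

Throughout,
$$q=\frac p{p-1},\qquad \sigma=w^{1-q},\qquad Q=[w]_p\ge1,\qquad X=L^p(w).$$
Constants in $\lesssim$ depend only on $p$ and on the angles involved. Since $1/p+1/q=1$,
$$\sin^2\theta_p=1-\frac3{pq}=\frac1{p^3}+\frac1{q^3}.\tag{2.1}$$

**Duality.** We use the pairing $\langle f,g\rangle=\int fg\,d\mu$, for which $X^*=L^q(\sigma)$ and $m(A)$ is symmetric. Since $[\sigma]_q=Q^{q-1}$ and $\theta_q=\theta_p$, it suffices to prove Theorem 1 for $p\ge2$.

**Kernels.** Any countable family of functions is measurable for a countably generated, $\sigma$-finite sub-$\sigma$-algebra whose $L^2$ space is invariant under $(T_t)$. To construct it, close up under $T_t$ for rational $t$ and use strong continuity. Its measure algebra is that of a standard Borel space. So we may assume that $\Omega$ is standard Borel. Then $T_t$ has a subprobability kernel $T_t(x,dy)$, and the measure $\mu(dx)T_t(x,dy)$ is symmetric.

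**Real times.** Since $T_t$ is symmetric and injective on $L^2$, the functions $T_tw$ and $T_t\sigma$ are positive a.e. Hence both are finite a.e. By Hölder's inequality,
$$|T_tf|\le(T_t\sigma)^{1/q}\big(T_t(|f|^pw)\big)^{1/p},\qquad |T_tf|^p\le T_t|f|^p.\tag{2.2}$$
Integrating, we find that
$$T_t:X\to L^p\big((T_t\sigma)^{1-p}\big)\quad\text{and}\quad T_t:L^p(T_tw)\to X\quad\text{are contractions.}\tag{2.3}$$
Composing these two maps at time $t/2$ gives
$$\|T_t\|_{X\to X}\le Q^{1/p}.\tag{2.4}$$

By density, $(T_t)$ is weakly continuous on $X$, hence strongly continuous. Let $-A_X$ be its generator. The resolvents of $A_X$ and $A$ agree on $X\cap L^2$ at negative points, by the Laplace formula. By analytic continuation they agree outside any closed sector containing the spectrum of $A_X$. So our bounds for $m(A)$ express boundedness of the usual $H^\infty$ calculus of $A_X$.

The projection onto $\ker A$ is the strong limit of $T_t$ in $L^2$ as $t\to\infty$, so it also satisfies (2.4). In proving Theorem 1 we therefore assume $m(0)=0$ and $\|m\|_\theta\le1$.

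**Truncation.** For a subprobability measure $\nu$, put $\mathsf a(\nu,w)=\int w\,d\nu\,(\int w^{1-q}d\nu)^{p-1}$. For a constant $c>0$ we have $w\vee c\le w+c$ and $(w\vee c)^{1-q}=\sigma\wedge c^{1-q}$. This gives the first of the following inequalities, and the second is its dual:
$$\mathsf a(\nu,w\vee c)\le \mathsf a(\nu,w)+1,\qquad \mathsf a(\nu,w\wedge c)^{q-1}\le \mathsf a(\nu,w)^{q-1}+1.$$
Consequently
$$\mathsf a\big(\nu,(w\wedge c')\vee c\big)\le2^p\max\{\mathsf a(\nu,w),1\}.\tag{2.5}$$

## 3. Sectoriality of angle $\theta_p$

**Lemma 3.** *Let $0<\theta<\pi/2$ and $\beta,R\in\mathbb R$. The ellipse $\{\cosh R-\cosh(\beta+i\psi):\psi\in\mathbb R\}$ lies in $\overline{\Sigma_\theta}$ if and only if $|\sinh\beta|\le\sin\theta\,|\sinh R|$. This holds in particular if $|\beta|\le|R|\sin\theta$.*

*Proof.* The inclusion means that, for all $\psi$,
$$\sin\theta\cosh\beta\cos\psi+\cos\theta\,|\sinh\beta\sin\psi|\le\sin\theta\cosh R .$$
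The maximum of the left side is $(\sin^2\theta+\sinh^2\beta)^{1/2}$, which proves the equivalence. The last assertion follows from convexity of $\sinh$ on $[0,\infty)$. ∎

**Lemma 4.** *Let $P=T_h$ with $h>0$. Let $U,V$ be positive functions, bounded above and away from zero, such that*
$$\frac1p\frac{PU}U+\frac1q\frac{PV}V\le c$$
*for a constant $c$. Put $W=U^{1/p}V^{(1-p)/q}$. Then $e^{-z(c-P)}$ is a contraction on $L^p(W)$ whenever $|\arg z|\le\pi/2-\theta_p$.*

*Proof.* The operator $P$ is bounded on $L^p(W)$. For $f\in L^p(W)$ let $f^*=|f|^{p-2}\bar fW$. By the Lumer–Phillips theorem, it suffices to show that $\langle(c-P)f,f^*\rangle\in\overline{\Sigma_{\theta_p}}$.

Put $\phi=(|f|^pW)^{1/2}$. On $\{\phi>0\}$ write
$$f=\phi e^{-B+i\chi},\qquad f^*=\phi e^{B-i\chi},$$
with $B,\chi$ real and $e^B=\phi^{1-2/p}W^{1/p}$. Since $1-2/p=q^{-2}-p^{-2}$,
$$B=\frac1{p^2}\log\frac U\phi-\frac1{q^2}\log\frac V\phi .$$

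Consider the symmetric measure $d\nu=\phi(x)\phi(y)\,\mu(dx)P(x,dy)$. Let $\beta,\xi,\eta,\psi$ be the differences, value at $x$ minus value at $y$, of $B$, $\log(U/\phi)$, $\log(V/\phi)$ and $-\chi$ respectively. By symmetry of $\nu$,
$$\langle Pf,f^*\rangle=\int\cosh(\beta+i\psi)\,d\nu,\qquad
\int\cosh\xi\,d\nu=\int e^{-\xi}d\nu\le\int\phi^2\frac{PU}U\,d\mu .$$
Likewise $\int\cosh\eta\,d\nu\le\int\phi^2(PV/V)\,d\mu$.

Put $R=(\xi^2/p+\eta^2/q)^{1/2}$. The function $s\mapsto\cosh\sqrt s$ is convex, so $\int\cosh R\,d\nu\le c\int\phi^2d\mu$. By Cauchy–Schwarz and (2.1),
$$|\beta|=\Big|\frac\xi{p^2}-\frac\eta{q^2}\Big|\le R\sin\theta_p .$$
Finally,
$$\langle(c-P)f,f^*\rangle=\Big(c\int\phi^2d\mu-\int\cosh R\,d\nu\Big)+\int\big(\cosh R-\cosh(\beta+i\psi)\big)\,d\nu .$$
The first term is nonnegative. The second lies in $\overline{\Sigma_{\theta_p}}$ by Lemma 3. ∎

**Proposition 5.** *If $\tau>0$ and $|\arg z|\le\pi/2-\theta_p$, then*
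$$\|T_{z+2\tau}\|_{X\to X}\le(2^{p+1}Q)^{(3+\operatorname{Re}z/\tau)/p}.$$

*Proof.* Assume first that $w$ is bounded above and away from zero. Put $u_t=T_tw+\varepsilon$ and $v_t=T_t\sigma+\varepsilon$, with $\varepsilon>0$ so small that $u_tv_t^{p-1}\le Q':=2Q$ for all $t$. Note that $u_0v_0^{p-1}\ge1$.

For $n\ge1$ let $h=\tau/n$, $P=T_h$, and
$$U=\prod_{k=0}^{n-1}u_{kh}^{1/n},\qquad V=\prod_{k=0}^{n-1}v_{kh}^{1/n}.$$
Hölder's inequality and $Pu_t\le u_{t+h}$ give $PU/U\le(u_\tau/u_0)^{1/n}$, and similarly for $V$. The ratios $u_\tau/u_0$ and $v_\tau/v_0$ are bounded above and away from zero. So, uniformly on $\Omega$,
$$\frac1p\frac{PU}U+\frac1q\frac{PV}V\le1+\frac1{pn}\log\frac{u_\tau v_\tau^{p-1}}{u_0v_0^{p-1}}+O(n^{-2})\le1+\frac{\log Q'}{pn}+O(n^{-2}).$$
With $W=U^{1/p}V^{(1-p)/q}$, Lemma 4 gives
$$\|e^{-z(I-P)/h}\|_{L^p(W)\to L^p(W)}\le(1+o(1))\,Q'^{\,\operatorname{Re}z/(p\tau)}\qquad(n\to\infty).\tag{3.1}$$

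The weight $W$ is the geometric mean of the weights $W_{kh}$, $0\le k<n$, where $W_t=u_t^{1/p}v_t^{(1-p)/q}$. These satisfy
$$Q'^{-1/q}\,T_tw\le W_t\le Q'^{1/p}(T_t\sigma)^{1-p}.$$
For $0\le t\le\tau$, write $T_\tau=T_tT_{\tau-t}=T_{\tau-t}T_t$. Then (2.3) and (2.4) yield
$$\|T_\tau\|_{X\to L^p(W_t)}\le Q'^{\frac1p+\frac1{p^2}},\qquad\|T_\tau\|_{L^p(W_t)\to X}\le Q'^{\frac1p+\frac1{pq}}.$$
By Hölder's inequality, the first bound also holds with $W$ in place of $W_t$. So does the second: apply Hölder's inequality to the adjoint maps $T_\tau:X^*\to L^q(W_t^{1-q})$. Combining these bounds with (3.1), we obtain
$$\|T_\tau e^{-z(I-P)/h}T_\tau\|_{X\to X}\le(1+o(1))\,Q'^{(3+\operatorname{Re}z/\tau)/p}.$$
By the spectral theorem, these operators converge strongly in $L^2$ to $T_{z+2\tau}$. Fatou's lemma gives $\|T_{z+2\tau}\|_{X\to X}\le(2Q)^{(3+\operatorname{Re}z/\tau)/p}$.

For general $w$, apply this to $(w\wedge k)\vee k^{-1}$, whose characteristic is at most $2^pQ$ by (2.5). For $f\in X\cap L^1\cap L^\infty$, let $k\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. Such $f$ are dense in $X\cap L^2$. ∎

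Let $\theta_p<\omega'<\pi/2$. Every $\zeta\ne0$ with $|\arg\zeta|\le\pi/2-\omega'$ has the form $z+2\tau$ of Proposition 5, with $2\tau=|\zeta|\sin(\omega'-\theta_p)$. Hence $T_\zeta$ is bounded on $X$ in that sector, with a bound polynomial in $Q$. It is holomorphic there, as one sees by testing on $X\cap L^2$ and $X^*\cap L^2$. Taking Laplace transforms along rays gives, for every $\omega>\theta_p$,
$$\|\lambda(\lambda-A_X)^{-1}\|\le C_{p,\omega}\,Q^{\kappa(p,\omega)}\qquad(|\arg\lambda|\ge\omega).\tag{3.2}$$

## 4. Sharpness: proof of Theorem 2

We start with a killed random walk that has the required spectrum. We then embed finite pieces of it in reversible conservative chains with uniformly bounded characteristic.

**Step 1: a killed walk.** Put $s=\sin\theta_p$ and choose $s'>s$ with $s^2/s'>\sin\theta$. For small $\varepsilon>0$ let
$$a=\frac\varepsilon{pq},\qquad c=\varepsilon\Big(\frac1p-\frac1q\Big),\qquad R=\varepsilon s'.$$
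Then $|c|<R$, because $(1/p-1/q)^2=1-4/(pq)<s^2$. On $\mathbb Z$ define
$$Lf(x)=e^cf(x+1)+e^{-c}f(x-1)-2\cosh R\,f(x).$$
This generates a walk killed at rate $k_0=2\cosh R-2\cosh c>0$. It is symmetric for the measure $\mu_0(x)=e^{2cx}$. Take $w(x)=e^{pax}$, so that $\sigma(x)=e^{-qax}$.

We have $Le^{\xi x}=\ell(\xi)e^{\xi x}$ with $\ell(\xi)=2\cosh(c+\xi)-2\cosh R$. Since $c+pa=\varepsilon/p$ and $c-qa=-\varepsilon/q$, (2.1) gives
$$\frac{\ell(pa)}p+\frac{\ell(-qa)}q=\varepsilon^2(s^2-s'^2)+O(\varepsilon^4)<0\tag{4.1}$$
for small $\varepsilon$.

Long truncations of $e^{\xi x}$ with $\operatorname{Re}\xi=-a-2c/p$ are approximate eigenvectors in $\ell^p(\mathbb Z,w\mu_0)$. Also $c-a-2c/p=-\varepsilon s^2$. So the spectrum of $-L$ on this space contains the ellipse
$$\{2\cosh R-2\cosh(-\varepsilon s^2+i\psi):\psi\in\mathbb R\}.$$
Fix $\varepsilon$ so small that (4.1) holds and $\sinh(\varepsilon s^2)>\sin\theta\,\sinh R$. By Lemma 3, the ellipse contains a point $\lambda\notin\overline{\Sigma_\theta}$. Choose $z\in\Sigma_{\pi/2-\theta}$ with $\operatorname{Re}(z\lambda)<0$. Then
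$$\|e^{tzL}\|_{\ell^p(w\mu_0)\to\ell^p(w\mu_0)}\ge|e^{-tz\lambda}|\to\infty\qquad(t\to\infty).\tag{4.2}$$

**Step 2: removing the killing.** By (4.1) there are $d\ne0$ and $\delta\in(0,1)$ such that
$$\ell(\xi)+2\delta\cosh R\le d\xi\qquad\text{for }\xi\in\{pa,-qa\}.\tag{4.3}$$

Fix $N\ge1$. Let $I=\{-N,\dots,N\}$ and $L_N=1_IL1_I$. The walk generated by $L_N$ on $I$ has killing rates between $k_0$ and $2\cosh R$. For an integer $K\ge1$, add a disjoint copy of $K^{-1}\mathbb Z$, which we call the *belt*. Instead of being killed at $x\in I$, the particle now jumps to the copy of $x$ on the belt. On the belt it makes steps $\operatorname{sgn}(d)/K$ at rate $K|d|$. Let $\mathcal L$ be the generator and $Z_t\in\mathbb R$ the position. On both parts, the weight at position $x$ is $e^{pax}$.

For $\xi\in\{pa,-qa\}$, let $G=e^{\xi x}$ on $I$ and $G=\delta e^{\xi x}$ on the belt. By (4.3) on $I$ and Taylor's formula on the belt,
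$$\mathcal LG\le(d\xi+C_0/K)\,G,$$
with $C_0\geq 0$ independent of $N$ and $K$. So, from any state with position $x$,
$$\mathbb E\,e^{\xi Z_t}\le\delta^{-1}e^{C_0}e^{\xi(x+dt)}\qquad(t\le K).$$
Since $(p-1)qa=pa$, it follows that
$$\mathbb E\,w(Z_t)\,\big(\mathbb E\,\sigma(Z_t)\big)^{p-1}\le C_1:=\delta^{-p}e^{pC_0}\qquad(t\le K).\tag{4.4}$$

Now keep only the belt sites in $[-N,N]$, and make the last one in the direction of travel absorbing. Call this site $*$, and call the resulting finite state space $\Omega_N$. Motion on the belt is monotone, so the new position is the truncation of $Z_t$ to $[-N,N]$. By (2.5), the bound (4.4) persists with constant $2^pC_1$.

There is $\eta>0$, depending on $N$ but not on $K$, such that $\mathsf a(\nu,w)\le2$ for every probability measure $\nu$ on $\Omega_N$ with $\nu(\{*\})>1-\eta$. The mean absorption time is at most $1/k_0+2N/|d|$. By Markov's inequality we may fix $K$ so large that, from every state, the chain is at $*$ at time $K$ with probability greater than $1-\eta$.

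**Step 3: making the chain reversible.** Give $I$ the measure $\mu=\mu_0$. Give the $i$-th belt site in the direction of travel the mass $\rho^{-i}$, for $i=1,2,\dots$, where $\rho>0$ is small. For each one-way jump $x\to y$ of rate $k$, add the jump $y\to x$ with rate $k\mu(x)/\mu(y)$. This defines a symmetric markovian semigroup $T^N_t$ on $(\Omega_N,\mu)$.

All added rates tend to $0$ as $\rho\to0$. The limiting generator is that of Step 2, which is block triangular with $I$-block $L_N$. We can therefore fix $\rho$ so small that:

1. $T^N_tw\,(T^N_t\sigma)^{p-1}\le2^pC_1+1$ for $t\le K$;
2. $T^N_K(x,\{*\})>1-\eta$ for all $x$;
3. $\|1_IT^N_{tz}1_I-e^{tzL_N}\|\le1$ on $\ell^p(I,w\mu_0)$ for $0\le t\le N$.

By the semigroup law, property 2 holds at all times $t\ge K$. So the characteristic of $w$ for $T^N$ is at most $2^pC_1+1$, independently of $N$.

**Step 4: the direct sum.** Rescale the measure of $\Omega_N$ to have total mass $2^{-N}$, and let $T_t=\bigoplus_{N\ge1}T_t^N$. This semigroup is markovian on a countable probability space, and $[w]_p\le2^pC_1+1$.

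The operators $L_N$ are uniformly bounded on $\ell^p(\mathbb Z,w\mu_0)$ and converge strongly to $L$. So property 3 gives $\|T_{tz}\|_{L^p(w)\to L^p(w)}\ge\|e^{tzL}\|-1$ for every $t$. By (4.2) this is unbounded in $t$, although $|e^{-tz\lambda}|\le1$ for all $\lambda\in\Sigma_\theta$. ∎

## 5. Martingale estimates

From now on $p\ge2$. When $p>2$ we put
$$r=\frac p{p-2},\qquad\gamma=\frac{2r}q=(p-1)(r-1)>1,\qquad\text{so that}\quad\frac1r+\frac2p=1 .$$

### The path space

Call a sequence $s_0>s_1>\dots>s_N=0$ *thin* if $s_n\ge2s_{n+2}$ for all $n\le N-2$. Fix a thin sequence and put $P_n=T_{s_n-s_{n+1}}$.

For $0\le i\le N$ and $x\in\Omega$, let $\mathbb P_{i,x}$ be the law of the following chain $(Y_n)_{0\le n\le N}$ on $\Omega\cup\{\partial\}$. It equals $\partial$ before time $i$ and is born at $Y_i=x$. Afterwards it moves from $Y_n$ to $Y_{n+1}$ by the kernel $P_n$. Missing mass goes to $\partial$ and stays there. Define the $\sigma$-finite measure
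$$\mathbb P=\int\mathbb P_{0,x}\,\mu(dx)+\sum_{i=1}^N\int\mathbb P_{i,x}\,(1-P_{i-1}1)(x)\,\mu(dx).$$
Write $\mathbb E$ for the integral against $\mathbb P$, and $\tau_0$ for the birth time. Conditional expectations $\mathbb E_n$ given the path up to time $n$ are computed under the probability measures $\mathbb P_{i,x}$.

Symmetry of $P_n$ and induction on $n$ give two facts.

* On $\{Y_n\in\Omega\}$, the distribution of $Y_n$ is $\mu$.
* Given $Y_{n+1}=y\in\Omega$, the variable $Y_n$ has distribution $P_n(y,\cdot)$ on $\Omega$, and equals $\partial$ with the remaining probability.

For a function $f$ on $\Omega$, put $f_n=(T_{s_n}f)(Y_n)$, with value $0$ when $Y_n=\partial$. Put $\Delta f_n=f_{n+1}-f_n$. We only use functions $f\ge0$ with $T_tf<\infty$ a.e. for each $t$. For these, $(f_n)_{n\ge\tau_0}$ is a nonnegative martingale. Quotients such as $f_n^k/w_n^{k-1}$ are taken to be $0$ at $\partial$.

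### Stopping times

Given two such functions $a,b$, define
$$\tau_{k+1}=\min\{n>\tau_k:\ a_n>8a_{\tau_k}\ \text{or}\ b_n>8b_{\tau_k}\},\qquad\min\emptyset=\infty .$$
By Doob's weak type inequality, on $\{\tau_k<\infty\}$,
$$\mathbb E_{\tau_k}1_{\{\tau_{k+1}<\infty\}}\le\tfrac14.\tag{5.1}$$
For a nonnegative process $\Psi_n$, write
$$\Lambda(\Psi_n)=\sum_{k\ge0}\mathbb E\big[\Psi_{\tau_k}1_{\{\tau_k<\infty\}}\big].$$
For $\tau_0\le n<N$, put
$$\eta_n=\mathbb E_n\big|\sqrt{a_{n+1}}-\sqrt{a_n}\big|^2,\qquad\zeta_n=\mathbb E_n\Big[\big|\sqrt{a_{n+1}}-\sqrt{a_n}\big|^q\,b_{n+1}\Big].$$

**Lemma 6.** *With all sums over $n<N$,*
$$\mathbb E\sum_n|\Delta a_n||\Delta b_n|\lesssim\Lambda(a_nb_n),\qquad\mathbb E\sum_na_{n+1}|\Delta b_n|^2\lesssim\Lambda(a_nb_n^2).\tag{5.2}$$
*If $p>2$, then also*
$$\mathbb E\sum_{n\ge\tau_0}\big(\eta_n^rb_n^\gamma+\zeta_n^\gamma\big)\lesssim\Lambda(a_n^rb_n^\gamma).\tag{5.3}$$

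*Proof.* In (5.2), the birth step $n=\tau_0-1$ is bounded by the term $k=0$ of $\Lambda$. Split the remaining indices into blocks $\tau\le n<\tau'$, where $\tau=\tau_k<\infty$ and $\tau'=\tau_{k+1}$. Terms evaluated at $\tau'=\infty$ are read as $0$. In a block we have $a_n\le8a_\tau$ and $b_n\le8b_\tau$. By optional stopping, $\mathbb E_\tau a_{\tau'}\le a_\tau$ and $\mathbb E_\tau b_{\tau'}\le b_\tau$.

We have $\eta_n=2\sqrt{a_n}\,(\sqrt{a_n}-\mathbb E_n\sqrt{a_{n+1}})\le2a_n$. Since $\sqrt{a_n}$ is a nonnegative supermartingale, telescoping gives
$$\mathbb E_\tau\sum_{\tau\le n<\tau'}\eta_n\le2\sqrt8\,a_\tau.\tag{5.4}$$
If $\tau\le n<\tau'-1$, then $|\Delta a_n|^2\le32a_\tau|\sqrt{a_{n+1}}-\sqrt{a_n}|^2$. Hence
$$\mathbb E_\tau\sum_{\tau\le n<\tau'-1}|\Delta a_n|^2\lesssim a_\tau^2,$$
and likewise for $b$. So these indices contribute $\lesssim a_\tau b_\tau$ and $\lesssim a_\tau b_\tau^2$ to the conditional expectations of the two sums in (5.2).

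The index $n=\tau'-1$ contributes at most
$$(a_{\tau'}+8a_\tau)(b_{\tau'}+8b_\tau)\qquad\text{and}\qquad a_{\tau'}(b_{\tau'}^2+64b_\tau^2)$$
respectively. Apply $\mathbb E_\tau$, use optional stopping on the mixed terms, integrate, and sum over $k$. This proves (5.2).

For (5.3), let $J_n=1_{\{\tau'=n+1\}}$. Since $q\le2$, in the block we have
$$\zeta_n\le8b_\tau\eta_n^{q/2}+\mathbb E_n\big[J_na_{n+1}^{q/2}b_{n+1}\big]+a_n^{q/2}\,\mathbb E_n[J_nb_{n+1}].$$
Raise this to the power $\gamma$. Use $q\gamma/2=r$, Jensen's inequality, $\eta_n\le16a_\tau$ and $\mathbb E_n[J_nb_{n+1}]\le8b_\tau$. This gives
$$\eta_n^rb_n^\gamma+\zeta_n^\gamma\lesssim a_\tau^{r-1}b_\tau^\gamma\,\eta_n+\mathbb E_n\big[J_na_{n+1}^rb_{n+1}^\gamma\big]+a_\tau^rb_\tau^{\gamma-1}\,\mathbb E_n[J_nb_{n+1}].$$
By (5.4) and optional stopping, the sum over the block has conditional expectation $\lesssim a_\tau^rb_\tau^\gamma+\mathbb E_\tau[a_{\tau'}^rb_{\tau'}^\gamma]$. Integrate and sum over $k$. ∎

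**Lemma 7.** *Whichever $a,b$ define the stopping times, the following hold for $f,g,h\ge0$ and $1<\ell<\infty$:*
$$\Lambda(h_n^\ell w_n^{1-\ell})\le C_{p,\ell}\,Q\int h^\ell w^{1-\ell}d\mu,\qquad\Lambda(f_n^p\sigma_n^{1-p})\lesssim Q\|f\|_X^p,\tag{5.5}$$
$$\Lambda(f_ng_n)\lesssim Q\|f\|_X\|g\|_{X^*}.\tag{5.6}$$

*Proof.* Let $e_n=(T_{s_n}1)(Y_n)$. For $n\ge\tau_0$ this is the conditional probability that $Y_N\in\Omega$. We split $\Lambda$ according to whether $e_{\tau_k}<1/2$ or $e_{\tau_k}\ge1/2$.

*Small survival probability.* The function $T_t1$ decreases in $t$. By thinness, the sum $\sum_n(T_{s_n}1-T_{2s_n}1)$ is at most $2$: the even terms and the odd terms are each dominated by a telescoping sum. Therefore, for $H\ge0$,
$$\sum_n\mathbb E\big[H_n1_{\{e_n<1/2\}}\big]\le2\sum_n\int(1-T_{s_n}1)\,T_{s_n}H\,d\mu\le4\int H\,d\mu.\tag{5.7}$$
Hölder's inequality gives
$$h_n^\ell w_n^{1-\ell}\le(h^\ell w^{1-\ell})_n,\qquad f_n^p\sigma_n^{1-p}\le(f^pw)_n,\qquad f_ng_n\le Q^{1/p}(f^pw)_n^{1/p}(g^q\sigma)_n^{1/q}.$$
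So (5.7), with one more use of Hölder's inequality for (5.6), bounds this part of all three sums.

*Large survival probability.* Let
$$G_k=\{\tau_k<\infty,\ e_{\tau_k}\ge\tfrac12\},\qquad E_k=G_k\cap\{\tau_{k+1}=\infty,\ Y_N\in\Omega\}.$$
The sets $E_k$ are disjoint. By (5.1), $\mathbb E_{\tau_k}1_{E_k}\ge1/4$ on $G_k$. Put
$$\alpha_k=\mathbb E_{\tau_k}[w_N1_{E_k}],\qquad\beta_k=\mathbb E_{\tau_k}[\sigma_N1_{E_k}].$$
On $G_k$ we have $\alpha_k\le w_{\tau_k}$ and $\beta_k\le\sigma_{\tau_k}$, and Hölder's inequality gives $\alpha_k\beta_k^{p-1}\ge4^{-p}$. Since $w_{\tau_k}\sigma_{\tau_k}^{p-1}\le Q$ and $p\ge2$, it follows that on $G_k$
$$w_{\tau_k}\le4^pQ\alpha_k,\qquad\sigma_{\tau_k}\le4^pQ\beta_k,\qquad w_{\tau_k}\sigma_{\tau_k}\le Q\beta_k^{2-p}\le4^pQ\,\alpha_k^{1/q}\beta_k^{1/p}.\tag{5.8}$$

Under the measure $w_N\mathbb P_{i,x}$, the process $(h_n/w_n)_{n\ge i}$ is a martingale. Disjointness of the $E_k$ and Doob's inequality give
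$$\sum_k\mathbb E\Big[1_{G_k}\alpha_k\Big(\frac{h_{\tau_k}}{w_{\tau_k}}\Big)^\ell\Big]\le\mathbb E\Big[w_N\max_n\Big(\frac{h_n}{w_n}\Big)^\ell\Big]\le C_\ell\int h^\ell w^{1-\ell}d\mu.\tag{5.9}$$
In the same way,
$$\sum_k\mathbb E\Big[1_{G_k}\beta_k\Big(\frac{f_{\tau_k}}{\sigma_{\tau_k}}\Big)^p\Big]\lesssim\int f^pw\,d\mu.\tag{5.10}$$
The first two inequalities in (5.8) now give (5.5). For (5.6), use the third inequality in (5.8), Hölder's inequality, (5.10), and (5.9) with $h=g$ and $\ell=q$. ∎

## 6. Proof of Theorem 1(b)

For nonnegative $f\in X\cap L^2$ and $g\in X^*\cap L^2$,
$$\mathbb E[\Delta f_n\Delta g_n]=\mathbb E[f_{n+1}g_{n+1}]-\mathbb E[f_ng_n]=\langle(T_{2s_{n+1}}-T_{2s_n})f,g\rangle .$$
Apply (5.2) and (5.6). Thinness is invariant under dilation, and complex functions split into four nonnegative parts. So for every thin sequence and all $f\in X$, $g\in X^*$,
$$\sum_n|\langle(T_{s_{n+1}}-T_{s_n})f,g\rangle|\lesssim Q\|f\|_X\|g\|_{X^*}.\tag{6.1}$$

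Let $\pi/2<\theta'<\theta$. Let $\Gamma_t$ be the upward oriented contour made of the rays $\{\arg z=\pm\theta',\ |z|\ge1/t\}$ and the arc $\{|z|=1/t,\ |\arg z|\le\theta'\}$. The inverse Laplace transform of $m(z)/z$ is
$$k(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{tz}m(z)\frac{dz}z .$$
Direct estimation gives $|k(t)|+t|k'(t)|\lesssim1$. By Fubini's theorem and Cauchy's formula, $m(\lambda)=\int_0^\infty\lambda e^{-t\lambda}k(t)\,dt$ for $\lambda>0$.

On $[2^j,2^{j+1}]$ write $k(t)=k(2^j)+\int_{2^j}^tk'$. The spectral theorem then gives, with strong convergence in $L^2$,
$$m(A)=\sum_{j\in\mathbb Z}\Big[k(2^j)(T_{2^j}-T_{2^{j+1}})+\int_1^22^jk'(2^j\alpha)(T_{2^j\alpha}-T_{2^{j+1}})\,d\alpha\Big].$$
For fixed $\alpha\in(1,2)$, any finite subset of $\{2^j,2^j\alpha:j\in\mathbb Z\}$, with $0$ appended, is thin. So (6.1) bounds all partial sums on $X$ by $CQ$. This proves (b) for $p\ge2$. Duality gives the bound $CQ^{1/(p-1)}$ for $p<2$. ∎

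We also record a consequence of (6.1). Fix $\alpha\in[1,2]$ and put
$$t_j=2^j\alpha,\qquad F_j=(T_{2t_j}-T_{4t_j})f,\qquad G_j=(T_{2t_j}-T_{4t_j})g .$$
By (6.1), all finite sums $\sum\pm F_j$ have norm $\lesssim Q\|f\|_X$, and similarly for $\sum\pm G_j$ in $X^*$. Khintchine's inequality and $p\ge2$ give
$$\Big(\sum_j\|F_j\|_X^p\Big)^{1/p}\le\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_X\lesssim Q\|f\|_X,\qquad\Big\|\Big(\sum_j|G_j|^2\Big)^{1/2}\Big\|_{X^*}\lesssim Q\|g\|_{X^*}.\tag{6.2}$$

## 7. From sectoriality to the $H^\infty$ calculus

**Proposition 8.** *Let $p\ge2$ and $0<\omega<\theta<\pi$. Suppose that $A_X$ is sectorial of angle less than $\omega$, and that $\|\lambda(\lambda-A_X)^{-1}\|\le M$ on $\partial\Sigma_\omega\setminus\{0\}$, where $M\ge1$. Then, for $m\in H^\infty(\Sigma_\theta)$ with $m(0)=0$,*
$$\|m(A)\|_{X\to X}\lesssim MQ^3\|m\|_\theta .$$

With duality, this proves Theorem 1(c). Together with (3.2), it proves Theorem 1(a).

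### The intertwining operators

Let $p>2$, and fix $h\ge0$ with $\int h^rw^{1-r}d\mu\le1$. Define
$$K_tf=(T_th)^{1/2}\,T_tf .$$
Hölder's inequality gives $T_th\le(T_tw)^{2/p}\big(T_t(h^rw^{1-r})\big)^{1/r}$. With (2.2), this shows that $K_t:X\to L^2(\mu)$ has norm at most $Q^{1/p}$.

If an operator $S$ acts consistently on $X$ and on $L^2(\mu)$, write
$$[K_t,S]=K_tS-SK_t:X\to L^2(\mu).$$
All commutator norms below are norms from $X$ to $L^2(\mu)$. We keep the notation $t_j,F_j$ of (6.2).

**Lemma 9.** *For $f\in X$,*
$$\Big(\sum_j\|K_{t_j}F_j\|_2^2\Big)^{1/2}\lesssim Q\|f\|_X.\tag{7.1}$$
*Moreover, the numbers $c_j=\|[K_{t_j},(1+t_jA)^{-1}]\|$ satisfy*
$$\|(c_j)\|_{\ell^{2r}}\lesssim Q.\tag{7.2}$$

*Proof.* It suffices to consider finitely many $j$.

*Proof of (7.1).* We may assume $f\ge0$. Use the thin sequence formed by the times $2t_j$, $3t_j$ and $0$. Let $n$ be the index with $s_n=3t_j$ and $s_{n+1}=2t_j$. Given $Y_{n+1}=y\in\Omega$, the mean of $\Delta f_n$ is
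$$T_{2t_j}f(y)-T_{t_j}T_{3t_j}f(y)=F_j(y).$$
Applying Jensen's inequality twice, we get
$$\|K_{t_j}F_j\|_2^2\le\int T_{2t_j}h\,|F_j|^2d\mu\le\mathbb E\big[h_{n+1}|\Delta f_n|^2\big].$$
By (5.2) with $a=h$ and $b=f$, the sum over $j$ is $\lesssim\Lambda(h_nf_n^2)$. Now
$$h_nf_n^2\le Q^{2/p}\,(h_n^rw_n^{1-r})^{1/r}\,(f_n^p\sigma_n^{1-p})^{2/p}.$$
Hölder's inequality and (5.5) give $\Lambda(h_nf_n^2)\lesssim Q^{1+2/p}\|f\|_X^2$. This proves (7.1).

*Proof of (7.2).* For $s,t>0$,
$$[K_t,T_{2s}]=(K_tT_{2s}-T_sK_{t+s})-T_s(T_sK_t-K_{t+s}).$$
Put $D(z,y)=\sqrt{T_th(y)}-\sqrt{T_{t+s}h(z)}$. The two brackets are given by
$$(K_tT_{2s}-T_sK_{t+s})f(y)=\int D(z,y)\,T_{t+s}f(z)\,T_s(y,dz),$$
$$(T_sK_t-K_{t+s})f(z)=\int D(z,y)\,T_tf(y)\,T_s(z,dy).$$
Put $\Phi=|f|^pw$ and
$$\eta(z)=\int D(z,y)^2\,T_s(z,dy),\qquad\zeta(z)=\int|D(z,y)|^q\,T_t\sigma(y)\,T_s(z,dy).$$

By Jensen's inequality, symmetry of the kernel and (2.2), the squared $L^2$ norm of the first expression is at most
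$$\int\eta\,|T_{t+s}f|^2d\mu\le\int\eta\,(T_{t+s}\sigma)^{2/q}(T_{t+s}\Phi)^{2/p}d\mu .$$
By (2.2) and Hölder's inequality, the second expression is bounded pointwise by $\zeta^{1/q}(T_{t+s}\Phi)^{1/p}$. Hölder's inequality with exponents $r$ and $p/2$ therefore gives
$$\|[K_t,T_{2s}]\|^{2r}\lesssim\int\big(\eta^r(T_{t+s}\sigma)^\gamma+\zeta^\gamma\big)\,d\mu.\tag{7.3}$$

Let $0<\beta\le1$, and take $t=t_j$ and $s=\beta t_j/2$. Use the thin sequence formed by the times $t_j$, $(1+\beta/2)t_j$ and $0$, and apply Lemma 6 with $a=h$ and $b=\sigma$. If $s_n=t+s$ and $s_{n+1}=t$, then on $\{Y_n\in\Omega\}$ we have
$$\eta(Y_n)\le\eta_n,\qquad\zeta(Y_n)=\zeta_n .$$
Also $\sigma_n^\gamma\le Q^{r-1}w_n^{1-r}$ there, because $\gamma=(p-1)(r-1)$. So (7.3), (5.3) and (5.5) give
$$\sum_j\|[K_{t_j},T_{\beta t_j}]\|^{2r}\lesssim\Lambda(h_n^r\sigma_n^\gamma)\le Q^{r-1}\Lambda(h_n^rw_n^{1-r})\lesssim Q^r .$$

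For arbitrary $\beta>0$, put $k=\lceil\beta\rceil$ and $S=T_{\beta t_j/k}$. Use the identity $[K,S^k]=\sum_{i=0}^{k-1}S^i[K,S]S^{k-1-i}$. The left factors are contractions on $L^2$, and the right factors satisfy (2.4). Hence
$$\Big(\sum_j\|[K_{t_j},T_{\beta t_j}]\|^{2r}\Big)^{1/(2r)}\lesssim(1+\beta)\,Q^{1/2+1/p}\le(1+\beta)Q .$$
Since $(1+tA)^{-1}=\int_0^\infty e^{-\beta}T_{\beta t}\,d\beta$, Minkowski's inequality proves (7.2). ∎

### Proof of Proposition 8

Let $\|m\|_\theta\le1$ and $\varphi(\lambda)=\lambda^2(1+\lambda)^{-4}$. Define
$$B_j=m(A)\varphi(t_jA)=\frac1{2\pi i}\int_{\partial\Sigma_\omega}m(\lambda/t_j)\,\varphi(\lambda)\,(\lambda-t_jA)^{-1}d\lambda.\tag{7.4}$$
Then $\|B_j\|_{L^2\to L^2}\le1$ and $\|B_j\|_{X\to X}\lesssim M$.

Let $c_*=\int_0^\infty e^{-2t}\varphi(t)(e^{-2t}-e^{-4t})^2\,dt/t>0$. Recall that $t_j=2^j\alpha$. For $f\in X\cap L^2$ and $g\in X^*\cap L^2$, the spectral theorem gives
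$$c_*\langle m(A)f,g\rangle=\int_1^2\sum_{j\in\mathbb Z}\langle T_{2t_j}B_jF_j,G_j\rangle\,\frac{d\alpha}\alpha .$$
By the bound for $(G_j)$ in (6.2), it suffices to prove, uniformly in $\alpha$, that
$$\Big\|\Big(\sum_j|T_{2t_j}B_jF_j|^2\Big)^{1/2}\Big\|_X\lesssim MQ^2\|f\|_X.\tag{7.5}$$

If $p=2$, the square of the left side is $\sum_j\|T_{2t_j}B_jF_j\|_X^2$. Then (7.5) follows from (2.4), the bound for $B_j$ on $X$, and (6.2).

Let $p>2$. By duality in $L^{p/2}(w)$, the square of the left side of (7.5) is the supremum of
$$\sum_j\int|T_{2t_j}B_jF_j|^2\,h\,d\mu$$
over $h\ge0$ with $\int h^rw^{1-r}d\mu\le1$. Fix such an $h$ and form the operators $K_t$. Jensen's inequality and symmetry give $\int|T_{2t}u|^2h\,d\mu\le\|K_tu\|_2^2$. So we must bound $(\sum_j\|K_{t_j}B_jF_j\|_2^2)^{1/2}$. Write
$$K_{t_j}B_jF_j=B_jK_{t_j}F_j+[K_{t_j},B_j]F_j.\tag{7.6}$$

In the first term, $B_j$ acts on $L^2(\mu)$, where it is a contraction. By (7.1), this term contributes $\lesssim Q\|f\|_X$.

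For the second term, fix $j$ and $\lambda\in\partial\Sigma_\omega\setminus\{0\}$, and put
$$K=K_{t_j},\qquad S=(1+t_jA)^{-1},\qquad R=(\lambda-t_jA)^{-1},\qquad E=(1+\lambda)R-I .$$
On both $X$ and $L^2$, the operator $E$ is the inverse of $(1+\lambda)S-I$. The identity $[K,E]=-E[K,E^{-1}]E$ therefore gives
$$[K,R]=-E\,[K,S]\,E .$$
The left factor $E$ acts on $L^2$, with norm $\lesssim1+|\lambda|^{-1}$. The right factor acts on $X$, with norm $\lesssim M(1+|\lambda|^{-1})$. The function $|\varphi(\lambda)|(1+|\lambda|^{-1})^2$ is integrable on $\partial\Sigma_\omega$, so (7.4) yields $\|[K_{t_j},B_j]\|\lesssim Mc_j$.

Since $\frac12=\frac1{2r}+\frac1p$, Hölder's inequality, (7.2) and (6.2) give
$$\Big(\sum_j\|[K_{t_j},B_j]F_j\|_2^2\Big)^{1/2}\lesssim M\,\|(c_j)\|_{\ell^{2r}}\Big(\sum_j\|F_j\|_X^p\Big)^{1/p}\lesssim MQ^2\|f\|_X .$$
With (7.6), this proves (7.5). The proofs of Proposition 8 and Theorem 1 are complete. ∎

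## References

[CD] A. Carbonaro and O. Dragičević, *Functional calculus for generators of symmetric contraction semigroups*, Duke Math. J. 166 (2017), 937–974.

[DKP] K. Domelevo, C. Kriegler and S. Petermichl, *$H^\infty$ calculus for submarkovian semigroups on weighted $L^2$ spaces*, arXiv:1910.03979.

[DPS] K. Domelevo, S. Petermichl and K. A. Škreb, *Continuous sparse domination and dimensionless weighted estimates for the Bakry Riesz vector*, arXiv:2211.10762.

[DSY] X. T. Duong, A. Sikora and L. Yan, *Weighted norm inequalities, Gaussian bounds and sharp spectral multipliers*, J. Funct. Anal. 260 (2011), 1106–1131.

[GY] R. Gong and L. Yan, *Littlewood–Paley and spectral multipliers on weighted $L^p$ spaces*, J. Geom. Anal. 24 (2014), 873–900.

[Ha] M. Haase, *Form inequalities for symmetric contraction semigroups*, arXiv:1503.02895.

[He] D. He, *Holomorphic calculus on $L^p(\ell^q)$ with optimal angle*, arXiv:2611.07430.

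[La] M. T. Lacey, *An elementary proof of the $A_2$ bound*, Israel J. Math. 217 (2017), 181–195.

[LP] V. A. Liskevich and M. A. Perelmuter, *Analyticity of submarkovian semigroups*, Proc. Amer. Math. Soc. 123 (1995), 1097–1104.

[Mo] K. Moen, *Sharp weighted bounds without testing or extrapolation*, Arch. Math. 99 (2012), 457–466.

[St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Ann. of Math. Studies 63, Princeton University Press, 1970.
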